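\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title[Zeros and hardness for Wagner's subgraph polynomial]{Zeros and hardness for Wagner's weighted subgraph counting polynomial: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for approximating Wagner's weighted subgraph counting polynomial of bounded degree graphs and hypergraphs. It holds for every finite set of nonnegative vertex weights that is closed under pinning and has monotone supports, including the ferromagnetic ones, and it assumes no external fields. Either the Lee--Yang zeros of all gadgets with $N$ legs avoid a disk of radius $\Omega(\log N/N)$ around some positive number, and there is an FPRAS; or they come within $O(1/N)$ of every positive number, and approximation is \#BIS-hard. The worst-case mixing time of the Glauber dynamics is polynomial in the first case and exponential in the second. We also answer a question of Bencs, Csikv\'ari and Regts on the roots of the edge cover polynomial.
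\end{abstract}

\maketitle

\section{Introduction}
Since the work of Yang and Lee~\cite{YL}, phase transitions have been described by complex zeros approaching the real axis. When the zeros stay away from it, the interpolation method~\cite{Bar,PR} gives efficient approximation algorithms. Bencs, Csikv\'ari and Regts~\cite{BCR} obtained such algorithms for the anti-ferromagnetic Ising model on line graphs and for edge covers, by viewing both as instances of Wagner's subgraph counting polynomial~\cite{Wag}.

Results of this kind give sufficient conditions for tractability. In this paper we give a condition on zeros that is also necessary, unless there is a fully polynomial randomized approximation scheme (FPRAS) for \#BIS, the problem of counting independent sets in bipartite graphs.

\subsection*{The dichotomy}
A \emph{model} consists of an integer $k\ge2$, a number $\lambda>0$ and a finite set $\mathcal F$ of nonzero functions $f:\{0,1\}^d\to[0,\infty)$, of various arities $d$, with the following two properties.
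\begin{itemize}
\item[(M1)] Fixing an argument of a member of $\mathcal F$ (\emph{pinning}) gives a member of $\mathcal F$ or the zero function.
\item[(M2)] The supports of the members of $\mathcal F$ are all closed downwards, or all closed upwards.
\end{itemize}
Property (M2) is automatic for positive functions. An \emph{instance} is a hypergraph $\mathcal H=(V,E)$, with possibly repeated edges of sizes between $2$ and $k$, in which each vertex $v$ carries a function $f_v\in\mathcal F$ of the ordered set $E_v$ of edges containing $v$. Its partition function is
\[
Z(\mathcal H)=\sum_{x\in\{0,1\}^E}\lambda^{|x|}\prod_{v\in V}f_v(x_{E_v}).
\]
For symmetric $f_v$ this is the subgraph counting polynomial in the form used in~\cite{BCR}, but we do not need symmetry. The case $k=2$ is that of Boolean Holant problems, and general $k$ gives weighted Boolean constraint satisfaction problems of degree $k$. For bounded degrees, both polynomials of~\cite{BCR} are covered, as are $b$-matchings and independent sets in hypergraphs. We call a model \emph{ferromagnetic} if $f(0,0)f(1,1)\ge f(0,1)f(1,0)$ for every binary $f\in\mathcal F$.

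The terms of $Z(\mathcal H)$ define the Gibbs measure on $\{0,1\}^E$. The \emph{Glauber dynamics} repeatedly resamples a uniformly random coordinate given the others.

A \emph{gadget} is an instance together with $N$ dangling edges, called \emph{legs}, each attached to one vertex. Its \emph{signature} $H(x)$, for $x\in\{0,1\}^N$, is $\lambda^{|x|/2}$ times the partition function with the legs pinned to $x$. Its \emph{leg polynomial} is
\[
P_H(t)=\sum_{x\in\{0,1\}^N}H(x)\,t^{|x|}.
\]
In statements about algorithms, $\lambda$ and the values of the functions are assumed to be rational.

\begin{theorem}\label{th:main}
Every model is of exactly one of the following two types.
\begin{itemize}
\item[(A)] There is a $t>0$ such that, for all large $N$, no gadget with $N$ legs has a zero of $P_H$ within distance $t\log N/(3N)$ of $t$. The Glauber dynamics mixes in time $|E|^{O(1)}$ on all instances, and $Z$ has an FPRAS.
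\item[(B)] For every $t>0$ there are gadgets with $N\to\infty$ legs for which $P_H$ has a zero within distance $O(1/N)$ of $t$. The Glauber dynamics needs time $e^{\Omega(|E|)}$ on an infinite family of instances. An FPRAS for $Z$ would give an FPRAS for \textup{\#BIS}, and if the model is not ferromagnetic, it would imply $\mathrm{NP}=\mathrm{RP}$.
\end{itemize}
\end{theorem}

So none of these counting problems lies strictly between the approximable ones and \#BIS, and a first-order phase transition is the only obstruction to an algorithm. Some assumption like (M1) is needed. The zero-field ferromagnetic Ising model has an FPRAS at all temperatures~\cite{JS}, although its Glauber dynamics can be exponentially slow.

The gap between the two types also settles what happens at a threshold.

\begin{corollary}\label{cor:critical}
Fix $k$ and the supports of the functions in $\mathcal F$, and let $\lambda$ and the nonzero values vary in $(0,\infty)$. A limit of models of type \textup{(A)} is of type \textup{(A)}.
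\end{corollary}

\subsection*{Earlier work}
A sharp computational threshold is known for anti-ferromagnetic two-spin systems~\cite{Wei,Sly,LLY,SS}, with polynomial mixing at the threshold proved in~\cite{CCYZ,CJMYZ}. These results rely on the fact that trees are the worst case, and no such reduction is available for general $\mathcal F$. For Holant problems there are algorithms under hypotheses on zeros~\cite{GLLZ,BCR,CLV} or log-concavity~\cite{CG}. Partial classifications were obtained for unweighted constraints in~\cite{DGJR}, and for $k=2$ with freely chosen edge weights in~\cite{McQ}. For the independence polynomial, accumulation of zeros is known to imply hardness at non-real parameters~\cite{BBGPR}. The hardness results closest to ours are those of Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV} and of Cai et al.~\cite{Cai}. They start from symmetric phases on random regular bipartite graphs. Here nothing is known about the phases in advance, so we have to create them, separate them and balance them.

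We borrow several ideas. Section~\ref{sec:easy} uses a localization scheme in the sense of Chen and Eldan~\cite{CE}, under a weak form of spectral independence~\cite{ALO}. Integrating a bound of order $1/t$ along such a scheme is the way near-critical models are treated in~\cite{BD,CCYZ}. Covering an interval by contractions to implement fields comes from~\cite{BGGS}, and bounding a second moment by a multiplicative norm comes from~\cite{GSV}.

\subsection*{Edge cover polynomial}
The roots of edge cover polynomials of graphs lie in the cardioid $\{-(1-\alpha)^2: |\alpha|\le1\}$, and it was asked in~\cite{BCR} whether they are dense in it. A short independent argument shows that they are not.

\begin{proposition}\label{prop:cardioid}
The point $2i=-(1-i)^2$ has a neighborhood that contains no root of the edge cover polynomial of any graph without isolated vertices.
\end{proposition}

\subsection*{Organization}
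Section~\ref{sec:prelim} introduces a quantity $\Lambda(h)$ that determines the type of a model. Section~\ref{sec:easy} treats the case where it is finite for some $h$, and Sections~\ref{sec:tools}--\ref{sec:hard} treat the remaining case. Proposition~\ref{prop:cardioid} is proved in Section~\ref{sec:edge}. We end with two questions.

\section{Preliminaries}\label{sec:prelim}
Exchanging $0$ and $1$ and inverting $\lambda$ if necessary, we assume that supports are closed downwards. Constants $c,C>0$ may change from line to line, but never depend on the size of an instance.

We use the same letter for a gadget and its signature, and view the signature as a multilinear form $H(y_1,\dots,y_N)$ on $\mathbb R^2$. Because of the factor $\lambda^{|x|/2}$, joining legs of two gadgets into an edge amounts to contracting the corresponding indices. An array is \emph{realizable} if it is a limit of positive multiples of signatures.

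The \emph{field} of a positive vector $(y_0,y_1)$ is $\log(y_1/y_0)$, and we write $\vv(h)=(1,e^h)$. \emph{Under the field $h$}, the legs of $H$ have the law proportional to $H(x)e^{h|x|}$. Their \emph{density} is $\xi=|x|/N$. We define
\[
\Lambda(h)=\sup_H\ \|\Cov(x)\|,
\]
the supremum over all gadgets of the operator norm of the covariance matrix of the legs under the field $h$. We will show that a model is of type (A) if $\Lambda(h)<\infty$ for some $h$, and of type (B) otherwise. The statements about mixing show that the types exclude each other.

\begin{lemma}\label{lem:wire}
Either every $f\in\mathcal F$ is a product of unary functions, or there is a two-leg gadget $W$ whose signature is a positive definite matrix with positive entries.
\end{lemma}
\begin{proof}
Suppose that some binary member of $\mathcal F$ is a nonsingular matrix, and let $B$ be its signature. By (M2), the entries $B_{00},B_{01},B_{10}$ are positive, so $W=BB^T$ works. Otherwise all binary restrictions of each $f\in\mathcal F$ are singular. A minimal set outside the support of $f$ then has size one, so the support is a subcube. On this subcube all mixed second differences of $\log f$ vanish.
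\end{proof}

In the first case all our measures are product measures, $\Lambda\le1/4$, and the Glauber dynamics mixes rapidly. In the second case we fix such a \emph{wire} $W$.

We use standard facts on Markov chains from~\cite{LP}. The mixing time of the Glauber dynamics is $O(|E|)$ divided by its spectral gap. It is at least $\mu(A)/(4\mu(B))$ if $\mu(A)\le1/2$ and every transition out of $A$ ends in $B$. By (M1) our problem is self-reducible, so an FPRAS exists if and only if the Gibbs measures can be sampled to total variation distance $\varepsilon$ in time polynomial in $|E|/\varepsilon$; see~\cite{JVV}.

\section{Bounded correlations}\label{sec:easy}
The quantity $\Lambda(h)$ concerns only legs, and an instance has none. We will create legs by conditioning on suitable random observations.

\begin{proposition}\label{prop:gap}
If $\Lambda(h)<\infty$ for some $h$, then the inverse spectral gap of the Glauber dynamics is bounded by a polynomial in $|E|$.
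\end{proposition}
\begin{proof}
We may assume that there is a wire $W$. Put
\[
\omega(a)=\lambda^{-a/2}\bigl(W(a,0)+e^hW(a,1)\bigr).
\]
Let $X$ be a sample from the Gibbs measure of an instance with $n$ vertices, none of them isolated. Given $X$, each vertex $v$ independently makes a \emph{report} $R_v$ as follows. For every $e\in E_v$ and every assignment $\tau$ to $E_v-e$ with $f_v(0,\tau),f_v(1,\tau)>0$, it makes the \emph{partial report} $(e,\tau)$ with probability
\[
\varepsilon_0\,\mathbf 1[X_{E_v-e}=\tau]\,\frac{\omega(X_e)}{f_v(X_e,\tau)}.
\]
With the remaining probability it reports all of $X_{E_v}$. Here $\varepsilon_0>0$ is a constant small enough for these probabilities to sum to at most $1$. For $S\subseteq V$, let $O\subseteq S$ be the set of vertices with a partial report, and let $e_v$ be the edge named by $v\in O$.

By Bayes' rule, conditioning on $R_S$ pins all edges whose values were reported and replaces $f_v$ by $\omega(x_{e_v})$ for $v\in O$. This conditional law comes from a gadget under the field $h$. Indeed, delete $S$ and the pinned edges, using (M1) at the other vertices. Whenever $v\in O$ and $e_v$ is not pinned, let one end of a copy of $W$ take the place of $v$ in $e_v$. The other end is a leg.

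Given $X$, these legs are independent, with means $\beta_0+\beta_1X_{e_v}$, where $\beta_1\ne0$ since $W$ is invertible. So the covariance matrix of $(X_{e_v})_{v\in O}$ given $R_S$ has norm at most $\Lambda(h)/\beta_1^2$. By Cauchy--Schwarz, every function $\phi$ of $X$ satisfies
\begin{equation}\label{eq:legs}
\sum_{v\in O}\Cov(\phi,X_{e_v}\mid R_S)^2\le C\Var(\phi\mid R_S).
\end{equation}

Now fix $v\in S$ and let $\nu$ denote probability conditional on $R_{S-v}$. Let $\Sigma$ be the support of $X_{E_v}$ under $\nu$. By (M2), $\Sigma$ is connected under changes of one coordinate. Moreover, each $\sigma\in\Sigma$ has probability at least $c$. To see this, take any configuration in the support of $\nu$, set it to $\sigma$ on $E_v$, and set it to $0$ on all other unpinned edges that meet an edge of $E_v$. By (M2) the result has positive weight. This map is boundedly many-to-one and changes weights by a bounded factor.

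Let $g(\sigma)=\E_\nu[\phi\mid X_{E_v}=\sigma]$. Since $R_v$ depends on $X$ only through $X_{E_v}$,
\[
\Var_\nu\bigl(\E[\phi\mid R_S]\bigr)\le\Var_\nu\bigl(g(X_{E_v})\bigr)\le C\sum_{\sigma\sim\sigma'}\bigl(g(\sigma)-g(\sigma')\bigr)^2,
\]
where the sum is over adjacent pairs in $\Sigma$. Suppose that $\sigma,\sigma'$ differ at $e$ and equal $\tau$ elsewhere. The report $(e,\tau)$ has $\nu$-probability at least $c$. After this report both values of $X_e$ have probability at least $c$, and
\[
|\Cov(\phi,X_e\mid R_S)|=\Var(X_e\mid R_S)\,|g(\sigma)-g(\sigma')|.
\]
Averaging over $R_{S-v}$ and using the law of total variance, we obtain
\begin{equation}\label{eq:drop}
\E\Var(\phi\mid R_{S-v})-\E\Var(\phi\mid R_S)\le C\,\E\bigl[\mathbf 1_{v\in O}\Cov(\phi,X_{e_v}\mid R_S)^2\bigr].
\end{equation}

Let $a_j$ be the average of $\E\Var(\phi\mid R_S)$ over all sets $S$ of size $j$. Summing \eqref{eq:drop} over $v\in S$ and applying \eqref{eq:legs} gives $j(a_{j-1}-a_j)\le Ca_j$. Hence
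\[
\Var\phi=a_0\le a_n\prod_{j=1}^n(1+C/j)\le(3n)^Ca_n.
\]
Given all reports, $X$ has a product law. By the Efron--Stein inequality,
\[
a_n\le\sum_{e\in E}\E\Var(\phi\mid X_{E-e},R_V)\le\sum_{e\in E}\E\Var(\phi\mid X_{E-e}).
\]
The last sum is $|E|$ times the Dirichlet form of the Glauber dynamics, and $n\le k|E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} when some $\Lambda(h)$ is finite]
Proposition~\ref{prop:gap} gives the mixing bound, and hence the FPRAS. Let $t=e^h$. For a gadget with $N$ legs, under the field $h$, the variable $Y=\xi-\E\xi$ satisfies $|Y|\le1$ and $\E Y^2\le\Lambda(h)/N$. So for large $N$ and complex $u$ with $|u|\le\frac12\log N$,
\[
|\E e^{uY}-1|\le|u|^2e^{|u|}\Lambda(h)/N<1.
\]
Therefore $P_H(te^{u/N})=P_H(t)\,\E e^{u\xi}\ne0$, which gives the stated disk.
\end{proof}

\section{Fields and couplers}\label{sec:tools}
Throughout Sections~\ref{sec:tools}--\ref{sec:hard} we assume that $\Lambda(h)=\infty$ for every $h$. Although $\mathcal F$ is finite, we will see that gadgets can then produce a whole interval of fields.

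Scale the wire $W$ so that its eigenvalues are $1$ and $\kappa\in(0,1)$. Let $w$ be its positive unit eigenvector and $h_w$ the field of $w$. Then $W^\ell\to ww^T$. Pinning one end of $W^\ell$ to $0$ or $1$ gives two one-leg gadgets with distinct fields, both tending to $h_w$.

Since $\Lambda(h_w)=\infty$, some gadget has a leg that is correlated with two other legs under the field $h_w$. Close all further legs with long pinned wires, and attach $W$ to these three legs. We get a positive three-leg gadget $J$ for which $J(\cdot,\cdot,w)$ and $J(\cdot,w,\cdot)$ are invertible. Choose a compact interval $I$ with $h_w$ in its interior such that
\[
J(\cdot,\cdot,\vv(s))\quad\text{and}\quad T_s:=J(\cdot,\vv(s),\cdot)
\]
are invertible for all $s\in I$. Let $\Psi(s,s')$ be the field of $J(\cdot,\vv(s),\vv(s'))$. Both partial derivatives of $\Psi$ are nonzero on $I^2$. After attaching a long wire to the first leg of $J$, we may also assume that they have absolute value at most $1/3$, and that $\Psi$ maps $I^2$ into the interior of $I$.

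\begin{lemma}\label{lem:interval}
There is a compact interval $I_0\subseteq I$ of positive length with the following property. In time polynomial in $1/\varepsilon$ one can list one-leg gadgets, with their signatures, whose fields come within $\varepsilon$ of every point of $I_0$.
\end{lemma}
\begin{proof}
Let $\mathcal R\subseteq I$ be the closure of the set of those fields of one-leg gadgets that lie in $I$. It has at least two points and is closed under $\Psi$. It therefore contains the fixed point $p$ of the contraction $s\mapsto\Psi(s,s)$. Iterating the injective contraction $\Psi(\cdot,p)$ gives points $p+\delta_j\in\mathcal R$ with $0\ne\delta_j\to0$.

Let $\alpha,\beta$ be the partial derivatives of $\Psi$ at $(p,p)$, and fix an integer $q\ge4/|\alpha|$. Compose $\Psi$ along a complete binary tree of depth $q$. There are $q$ leaves whose path to the root uses the second argument exactly once. At $(p,\dots,p)$ the derivative with respect to each of them is $\alpha^{q-1}\beta$. Give the input $p+\delta_j$ to $i$ of these leaves and $p$ to all other leaves. With $\delta=\alpha^{q-1}\beta\delta_j$ and $j\to\infty$, we obtain points
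\[
d_i=p+\delta(i+o(1))\in\mathcal R,\qquad 0\le i\le q.
\]
Perturbing them by $o(\delta)$, we may take them to be fields of gadgets.

In the coordinate $u=(s-p)/\delta$, the maps $\Psi(\cdot,d_i)$ converge locally uniformly to $u\mapsto\alpha u+\beta i$. Consider the interval with center $u_0=\beta q/(2-2\alpha)$ and radius $|\beta|q/4$. Its images under the limit maps have centers $u_0+\beta(i-q/2)$ and radius at least $|\beta|$. Each of its points is within $|\beta|/2$ of one of these centers. So for large $j$ the corresponding interval $I_0$ satisfies
\[
I_0\subseteq\bigcup_{i=0}^q\Psi(I_0,d_i).
\]
Apply all $(q+1)^n$ compositions of $n$ of these maps to the gadget with field $d_0$. The resulting fields come within $3^{-n}|I|$ of every point of $I_0$.
\end{proof}

Fix a compact interval $U$ of positive length in the interior of $\Psi(I_0,h_w)$. Then $U\subseteq I$. Using $J$ and a long pinned wire, we can approximate fields in $U$ as efficiently as those in $I_0$.

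\begin{lemma}\label{lem:coupler}
Given $h,h'\in U$ and a small $\varepsilon>0$, one can construct in time polynomial in $1/\varepsilon$ a two-leg gadget whose signature is a known multiple of
\[
\exp\bigl(hx+h'x'+\theta xx'+O(\varepsilon^2)\bigr),
\]
with a known $\theta\in[c\varepsilon,\varepsilon]$. If the model is not ferromagnetic, one can also achieve $-\theta\in[c\varepsilon,\varepsilon]$.
\end{lemma}
We call such a gadget a \emph{coupler} of \emph{scale} $\varepsilon$.
\begin{proof}
Let $B=W$ for the first claim. For the second, let $B$ be the signature of a binary function with negative determinant. For $s,s'\in I_0$, write the positive matrix
\[
\Gamma=T_sW^\ell BW^\ell T_{s'}^T
\]
as a multiple of $\exp(h_1x+h_2x'+\theta xx')$. Its entries are bounded away from $0$ and $\infty$, and $e^\theta-1=\det\Gamma/(\Gamma_{01}\Gamma_{10})$. As $\det T_s$ has constant sign on $I$, the number $\theta$ has the sign of $\det B$ and is of order $\kappa^{2\ell}$. So a suitable $\ell=\Theta(\log(1/\varepsilon))$ puts it in the required range.

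As $\ell\to\infty$, the map $(s,s')\mapsto(h_1,h_2)$ converges in $C^1$ to $(\Psi(s,h_w),\Psi(s',h_w))$. By the Poincar\'e--Miranda theorem its image contains $U^2$ for large $\ell$. It remains to try all pairs from the list of Lemma~\ref{lem:interval} with precision $\varepsilon^2$.
\end{proof}

\section{Phase coexistence}\label{sec:coex}
In this section we turn one large eigenvalue into gadgets whose density has two separated phases.

\subsection{Random lifts}
For a nonnegative array $F$ with $r$ indices, let
\[
\|F\|=\max\{|F(z_1,\dots,z_r)|:\|z_i\|_2=1\}.
\]
A \emph{maximizer} is a tuple of nonnegative unit vectors attaining this value.

Take two sets of $n$ copies of $F$. For each $i\le r$ independently, contract the $i$th indices of the two sets along a uniformly random perfect matching. Let $Z_n$ be the resulting number.

\begin{lemma}\label{lem:lift}
If $F:\{0,1\}^r\to(0,\infty)$, then $\frac1{2n}\log Z_n\to\log\|F\|$ in probability.
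\end{lemma}
\begin{proof}
For $j\in\{0,\dots,n\}^r$, let $A_j$ be the total weight of the assignments to $n$ copies of $F$ in which the $i$th index equals $1$ exactly $j_i$ times for each $i$. Put $m_j=\prod_i\binom n{j_i}$. Then $\E Z_n=\sum_jA_j^2/m_j$. For nonnegative unit vectors $z_i$, write $z^j=\prod_iz_{i,0}^{n-j_i}z_{i,1}^{j_i}$, so that
\[
F(z)^n=\sum_jA_jz^j,\qquad\sum_jm_j(z^j)^2=1.
\]
Cauchy--Schwarz gives $\E Z_n\ge\|F\|^{2n}$. If $z_{i,1}^2=j_i/n$, then $m_j(z^j)^2\ge(n+1)^{-r}$, and so $A_j^2/m_j\le(n+1)^r\|F\|^{2n}$. Hence $\E Z_n\le n^{O(1)}\|F\|^{2n}$.

The same argument over a four-letter alphabet gives $\E Z_n^2\le n^{O(1)}\|F\otimes F\|^{2n}$, where corresponding indices of the two factors are merged. The norm is multiplicative on nonnegative arrays (cf.~\cite{ZCH}). Indeed, for nonnegative matrices $Y_i$ of Frobenius norm $1$,
\[
\sum_xF(x)\,F\bigl(Y_1(x_1,\cdot),\dots,Y_r(x_r,\cdot)\bigr)\le\|F\|\sum_xF(x)\prod_i\|Y_i(x_i,\cdot)\|_2\le\|F\|^2.
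\]
By the Paley--Zygmund inequality, $Z_n\ge\frac12\|F\|^{2n}$ with probability at least $n^{-O(1)}$.

Since $F$ is positive, a transposition in one matching changes $\log Z_n$ by $O(1)$. By Azuma's inequality, deviations of $\varepsilon n$ from the mean are exponentially unlikely. So $\E\log Z_n\ge2n\log\|F\|-o(n)$. Jensen's inequality gives the matching upper bound, and the lemma follows.
\end{proof}

\subsection{A corner in the free energy}
\begin{lemma}\label{lem:corner}
There are a positive realizable array $G$, a point $h_0$ in the interior of $U$, and numbers $0<a<b<1$ such that $\psi(h)=\log\|G(\vv(h),\cdot,\dots,\cdot)\|$ satisfies
\[
\psi(h_0+u)-\psi(h_0)\ge\max(au,bu)\qquad\text{for all }u\in\mathbb R.
\]
\end{lemma}
\begin{proof}
Let $U_0$ be a compact interval of positive length in the interior of $U$, with midpoint $s^\circ$. Put $h^\circ=\Psi(s^\circ,h_w)$. Fix $\ell$ so large that the following hold.
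\begin{itemize}
\item[(a)] For each nonnegative unit vector $z$ there is a unique $\sigma(z)\in U_0$ such that $T_{\sigma(z)}W^\ell z$ has field $h^\circ$, and $\sigma$ is continuous.
\item[(b)] For each $s\in U_0$, the field of $J(p,\cdot,W^{2\ell}T_s^Tp)$ is an injective function of $p=(1-\pi,\pi)$, $0\le\pi\le1$.
\end{itemize}
Property (a) holds because the field of $W^\ell z$ tends to $h_w$ uniformly in $z$. The function in (b) converges in $C^1$, uniformly in $s$, to the field of $J(p,\cdot,w)$. The derivative of this limit does not vanish, since $J(\cdot,\cdot,w)$ is positive and invertible.

For a gadget $H$ with $r$ legs and $s\in U_0^r$, define the positive realizable array
\[
F_s(z_1,\dots,z_r)=H(y_1,\dots,y_r),\qquad y_i=T_{s_i}W^\ell z_i.
\]
Suppose that every $F_s$ has a unique maximizer $z(s)$. By compactness, $z(s)$ is continuous. Brouwer's theorem gives a fixed point of $s\mapsto(\sigma(z_i(s)))_{i\le r}$. At this point every $y_i$ has field $h^\circ$.

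We now use the second-order condition for this maximum. Take expectations for $H$ under the field $h^\circ$. For $u\in\mathbb R^r$, put $\phi_i(x_i)=u_i(x_i-\E x_i)$ and $v_i=(T_{s_i}W^\ell)^{-1}(y_i\phi_i)$, with the product taken entrywise. Then $\|v_i\|_2\le C|u_i|$, where $C$ does not depend on $H$. For all real $t$,
\[
\E\prod_i(1+t\phi_i)=\frac{F_s(z+tv)}{F_s(z)}\le\prod_i\|z_i+tv_i\|_2.
\]
The same inequality with only $u_i$ nonzero shows that $v_i\perp z_i$. Comparing coefficients of $t^2$ then gives $2\sum_{i<j}\E\phi_i\phi_j\le\sum_i\|v_i\|_2^2$. Thus $\|\Cov(x)\|\le C^2+1/4$.

Since $\Lambda(h^\circ)=\infty$, we can choose $H$ violating this bound. Then some $F_s$ has two maximizers $z,z'$, say with $z_1\ne z_1'$. Put $h_0=s_1$ and
\[
G(y,z_1,\dots,z_r)=H\bigl(J(\cdot,y,W^\ell z_1),y_2,\dots,y_r\bigr).
\]
At a maximizer, $z_1$ is proportional to $W^\ell T_{h_0}^Tp$, where $p=H(\cdot,y_2,\dots,y_r)$. So the vectors $p$ belonging to $z$ and $z'$ are not proportional. By (b), the vectors $G(\cdot,z)$ and $G(\cdot,z')$ have different fields. The convex functions $\log G(\vv(h),z)$ and $\log G(\vv(h),z')$ therefore have different slopes at $h_0$, both in $(0,1)$. They are at most $\psi(h)$, with equality at $h_0$. Take $a<b$ to be these slopes.
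\end{proof}

Fix rational numbers $\xi_0$ and $\gamma>0$ with $a<\xi_0-4\gamma<\xi_0+4\gamma<b$.

\begin{lemma}\label{lem:weak}
For every $\eta>0$ there is a randomized polynomial time construction of gadgets with $N=2n$ legs and $O_\eta(N)$ edges such that, with probability $1-o(1)$, the following holds. Under the field $h_0$, the events $\xi\ge\xi_0+4\gamma$ and $\xi\le\xi_0-4\gamma$ both have probability at least $e^{-\eta N}$.
\end{lemma}
\begin{proof}
Let $u=\eta/3$ and let $\eta'>0$ be small. Take a fixed gadget whose signature, after scaling, approximates $G$ entrywise within a factor $e^{\eta'/3}$. Join $2n$ copies as in Lemma~\ref{lem:lift}, leaving the first leg of each copy free. By Lemmas~\ref{lem:lift} and~\ref{lem:corner}, with probability $1-o(1)$ the resulting gadget satisfies
\[
e^{(bu-\eta')N}\le\E e^{uN\xi}\le e^{u(\xi_0+4\gamma)N}+e^{uN}\Pr(\xi\ge\xi_0+4\gamma).
\]
For $\eta'<u(b-\xi_0-4\gamma)$ this gives the first bound. The second follows in the same way from $h_0-u$, with $1-\xi$ in place of $\xi$.
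\end{proof}

\subsection{Separating the phases}
Randomly placed couplers act, up to a small error, only on densities. Write
\[
\err=\varepsilon M^2/N+\varepsilon^2M+\varepsilon\sqrt{M\log N}.
\]

\begin{lemma}\label{lem:meanfield}
Let $\nu$ be a probability measure on $r$ groups of $N$ Boolean variables, whose densities are $\xi_1,\dots,\xi_r$. Let $M\le N/4$. For $j\le M$, fix groups $u_j,v_j$, possibly equal, and a number $|\theta_j|\le\varepsilon$. Choose successively a variable $a_j$ of group $u_j$ and a variable $b_j$ of group $v_j$, uniformly among those not yet chosen. Put
\[
D(x)=\sum_{j=1}^M\theta_j\bigl(x_{a_j}x_{b_j}-\xi_{u_j}\xi_{v_j}\bigr).
\]
Then $|\log\E_\nu e^D|=O(\err)$ with probability at least $1-2N^{-2}$.
\end{lemma}
\begin{proof}
Fix $x$. Given the earlier choices, the $j$th term has mean $O(\varepsilon M/N)$ and lies in an interval of length $\varepsilon$. By Hoeffding's lemma, for $s\ge1$ the expectation of $e^{\pm sD(x)}$ over the choices is at most $\exp(Cs\varepsilon M^2/N+s^2\varepsilon^2M)$. By Jensen's inequality the same bound holds for the expectation of $(\E_\nu e^D)^{\pm s}$. Apply Markov's inequality with $s=\max\{1,\sqrt{\log N/(\varepsilon^2M)}\}$.
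\end{proof}

We will twice use the following special case. Let $\rho$ be the law of the density of a gadget with $N$ legs under a field $h\in U$. Join $M$ random disjoint pairs of legs by copies of one coupler with parameters $h,h,\theta$ and scale $\varepsilon$. Apply the lemma conditionally on each value of $\xi$. With probability $1-o(1)$, we find that for every $g$, under the field $h+g/N$ on the remaining legs, the density of the $N$ original legs has a law proportional to
\begin{equation}\label{eq:self}
\rho(\xi)\exp\bigl(\theta M\xi^2+g\xi+O(\err+|g|M/N)\bigr).
\end{equation}
The density of the remaining legs differs from $\xi$ by at most $2M/N$.

\begin{proposition}\label{prop:phases}
There is a randomized polynomial time construction of gadgets with $N=\Theta(n)$ legs and $O(N)$ edges such that, with probability $1-o(1)$, under some field $h^*$,
\[
\Pr(\xi>\xi_0+\gamma)=\Pr(\xi<\xi_0-\gamma),\qquad\Pr(|\xi-\xi_0|\le\gamma)\le e^{-cN}.
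\]
The field $h^*$ lies in a fixed compact subset of the interior of $U$.
\end{proposition}
\begin{proof}
Let $\delta>0$ be a small constant. Fix a coupler with parameters $h_0,h_0,\theta>0$ and scale $\delta$. Take the gadget of Lemma~\ref{lem:weak} for $\eta=\gamma^2\theta\delta$, writing $N$ for its number of legs during this proof. Apply \eqref{eq:self} with $M=\lfloor\delta N\rfloor$, $K=\theta M$ and $g=-2K\xi_0$. The error term is $O(\delta K)$. So for small $\delta$ the law is proportional to
\[
\rho(\xi)\exp\bigl(K(\xi-\xi_0)^2\pm\gamma^2K\bigr),
\]
and the density $\xi'$ of the remaining legs is within $\gamma$ of $\xi$.

With these weights, the middle region $|\xi'-\xi_0|\le\gamma$ has weight at most $e^{5\gamma^2K}$. Each of the two outer regions has weight between $e^{13\gamma^2K}$ and $e^{2K}$. Now change the field on the remaining legs until the outer regions are equally likely. A change of $O(K/(\gamma N))=O(\delta^2)$ suffices, so the field stays close to $h_0$. Raising the field cannot decrease the ratio of the upper region to the middle one, and lowering it cannot decrease the ratio of the lower region to the middle one. Hence the middle region still has probability at most $e^{-8\gamma^2K}$.
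\end{proof}

\subsection{Slow mixing and zeros}
\begin{proof}[Proof of the statements on mixing and zeros in Theorem~\ref{th:main}\textup{(B)}]
Close the legs of the gadgets of Proposition~\ref{prop:phases} with copies of a one-leg gadget of bounded size whose field is within $c/4$ of $h^*$. The instances have $O(N)$ edges. Both outer regions have probability at least $\frac13e^{-cN/4}$, and the middle one has probability at most $e^{-3cN/4}$. A step of the Glauber dynamics changes $\xi$ by at most $1/N$, so the mixing time is $e^{\Omega(N)}$.

Now let $t>0$. Fix $\ell$ so large that the field of $T_sW^\ell(1,t)^T$ takes every value in $U$ as $s$ ranges over $I_0$. Choose $s$ to make it $h^*$, implement $s$ with precision $N^{-2}$, and attach $T_sW^\ell$ to each leg of the gadget of Proposition~\ref{prop:phases}. Call the result $H_N$.

Under the field $\log t$ on the new legs, the old legs have their previous law up to a factor $1+o(1)$. Given the old legs $x_i$, the new ones have means $\beta_0+\beta_1x_i$, with $|\beta_1|\ge c$. So the variance of the new density is bounded away from zero. Along a subsequence, this density converges in law to a nonconstant random variable $Y\in[0,1]$. Therefore
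\[
P_{H_N}(te^{u/N})/P_{H_N}(t)\to\E e^{uY}
\]
locally uniformly in $u\in\mathbb C$. The limit is entire of exponential type and is not of the form $e^{\alpha u}$, so it has a zero by Hadamard's theorem. Hurwitz's theorem gives zeros of $P_{H_N}$ within $O(1/N)$ of $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
If $\lambda$ and the nonzero values change by factors $e^{\pm\varepsilon}$, all probabilities in the instances just constructed change by factors $e^{O(\varepsilon N)}$. For small $\varepsilon$ the bottleneck survives. So type (B) is an open condition.
\end{proof}

\section{Hardness}\label{sec:hard}
To count independent sets we need gadgets that behave like fair bits up to an inverse polynomial error. Proposition~\ref{prop:phases} does not give this, since the density may still fluctuate inside each phase. We remove these fluctuations by a second self-coupling, of random strength.

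Assume that $Z$ has an FPRAS. Then we can sample the legs of any gadget, with inverse polynomial error, under any field in $U$. In particular we can \emph{balance} a gadget, in the following sense. Suppose that under a field $h$, which stays away from the ends of $U$, the events $\xi>\xi_0+\gamma/2$ and $\xi<\xi_0-\gamma/2$ have probability at least $p\ge N^{-2}$. The probability of $\xi>\xi_0$ is an $N$-Lipschitz function of the field. It exceeds $2/3$ above $h+C\log(1/p)/N$, and is less than $1/3$ below $h-C\log(1/p)/N$. By sampling on a grid of mesh $N^{-2}$ in $U$, we find with high probability a field under which it is $1/2+O(1/N)$. Passing from $h$ to this field changes all probabilities by a factor at most $p^{-C}$.

\begin{lemma}\label{lem:bit}
Given a large $n$, in time polynomial in $n$ and with probability at least $0.98$, one can find a gadget with $N=\Theta(n)$ legs, a field $h$ in a fixed compact subset of the interior of $U$, and numbers $\xi_+\ge\xi_-+\gamma$ with the following property. Under the field $h$, each of the two events $|\xi-\xi_\pm|\le3N^{-1/30}$ has probability $1/2+O(1/N)$, and the probability that neither occurs is at most $\exp(-N^{1/20})$.
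\end{lemma}
\begin{proof}
Balance the gadget of Proposition~\ref{prop:phases}, and let $\rho$ be the law of $\zeta=\xi-\xi_0$. Then $|\zeta|\le\gamma$ has probability $O(e^{-cN})$, and each outer region contains a point of mass at least $1/(4N)$.

For points $\zeta_-<-\gamma$ and $\zeta_+>\gamma$ in the support of $\rho$, consider the chord of $\log\rho(\zeta)+K\zeta^2$ between them. Its height at $0$ is an affine function of $K$ with slope $|\zeta_-|\zeta_+\in[0,1]$. Let $\Phi(K)$ be the maximum of these heights. It is convex with slopes in $[0,1]$, and $-\log(4N)\le\Phi(K)\le K$ for $K\ge0$.

Put $L=\lceil N^{1/10}\rceil$ and choose $K$ uniformly from $\{L,2L,\dots,100L^2\}$. The second differences of $\Phi$ with step $L$ at these points are nonnegative and have sum at most $L$. So with probability at least $0.99$,
\begin{equation}\label{eq:second}
\Phi(K+L)+\Phi(K-L)-2\Phi(K)\le1.
\end{equation}
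Assume this. Let $\zeta_\pm$ be the ends of a highest chord at $K$, and let $-g$ be its slope. The function
\[
d(\zeta)=\log\rho(\zeta)+K\zeta^2+g\zeta-\Phi(K)
\]
vanishes at $\zeta_\pm$. It is nonpositive for $|\zeta|>\gamma$, since otherwise there would be a higher chord. Evaluating it at the two points of mass at least $1/(4N)$ gives $|g|=O(L^2)$.

For $\zeta>\gamma$, the chord between $\zeta_-$ and $\zeta$ has height at least $\Phi(K)+d(\zeta)$. Bound one of $\Phi(K\pm L)$ from below using this chord and the other using the highest chord. With the better of the two choices, \eqref{eq:second} gives
\begin{equation}\label{eq:tent}
d(\zeta)\le1-\gamma L\,|\zeta-\zeta_+|.
\end{equation}
The same holds for $\zeta<-\gamma$ with $\zeta_-$ in place of $\zeta_+$.

Now insert $M=\lfloor K/\theta\rfloor=O(N^{1/2})$ couplers of scale $N^{-3/10}$, with $\theta>0$, as in \eqref{eq:self}. All errors there are $o(1)$. Thus, after a change of field by $O(L^2/N)$, the law of $\zeta$ is proportional to $e^{d(\zeta)+o(1)}$. The new density is within $O(N^{-1/2})$ of the old one. By \eqref{eq:tent}, it lies within $N^{-1/30}$ of each of $\xi_0+\zeta_\pm$ with probability at least $c/N$, and it lies near neither with probability at most $\exp(-cN^{1/15})$.

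The construction used only $K$, and not $\rho$, $g$ or $\zeta_\pm$. Finally, balance the new gadget, and let $\xi_+$ and $\xi_-$ be sampled values of its density above and below $\xi_0$.
\end{proof}

\begin{proof}[Proof of the hardness statements in Theorem~\ref{th:main}\textup{(B)}]
Let a bipartite graph with $r$ vertices and a small accuracy $\varepsilon$ be given. Direct its edges from one side to the other. Its independent sets correspond to the vectors $\sigma\in\{0,1\}^r$ with $\sigma_u\le\sigma_v$ for all edges $uv$. Let $\iota$ be their number.

Put $Q=r+\lceil1/\varepsilon\rceil$, and take a gadget $H$ from Lemma~\ref{lem:bit} with $N\ge Q^{200}$ of order $Q^{200}$. Take one copy for each vertex $u$, with density $\xi_u$, and set
\[
\sigma_u=\frac{\xi_u-\xi_-}{\xi_+-\xi_-},\qquad A=-Q\sum_{uv}\sigma_u(1-\sigma_v).
\]
Let the copies be independent, under the field $h$. We always have $|A|=O(Q^3)$. Outside an event of probability $r\exp(-N^{1/20})$, every $\sigma_u$ is within $O(N^{-1/30})$ of $0$ or $1$. Each of the $2^r$ patterns has probability $2^{-r}(1+O(r/N))$. As $2^re^{-Q}\le\varepsilon$, it follows that
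\begin{equation}\label{eq:count}
\E e^A=2^{-r}\iota\,(1+O(\varepsilon)).
\end{equation}

Expand
\[
A=A_0+\sum_ug_u\xi_u+K\sum_{uv}\xi_u\xi_v,\qquad K=Q/(\xi_+-\xi_-)^2>0,
\]
and let $h_u=h+g_u/N\in U$. For each edge $uv$, take a coupler with parameters $h_u,h_v,\theta_{uv}$ and scale $N^{-3/10}$, where $\theta_{uv}$ has the sign of $K$. Insert $\lfloor K/\theta_{uv}\rfloor$ copies of it between random unused legs of the copies $u$ and $v$. This uses $O(N^{1/2})$ couplers in total. Close every remaining leg of copy $u$ with a gadget whose field is within $N^{-2}$ of $h_u$.

Apply Lemma~\ref{lem:meanfield} to the product law reweighted by $e^A$. With probability $1-o(1)$, the partition function of our instance is a known multiple of
\[
P_H(e^h)^r\;\E e^A\;\bigl(1+O(N^{-1/20}\log N)\bigr).
\]
The FPRAS estimates this partition function. It also estimates $P_H(e^h)$ within a factor $1+O(1/N)$, after closing the legs of one copy. By \eqref{eq:count} we obtain $\iota$ within a factor $1+O(\varepsilon)$, with probability at least $3/4$.

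If the model is not ferromagnetic, couplers with $\theta<0$ are available. The same argument with $A=-Q\sum_{uv}\sigma_u\sigma_v$ then gives an FPRAS for counting independent sets in arbitrary graphs. Such an FPRAS implies $\mathrm{NP}=\mathrm{RP}$~\cite{DGGJ}.
\end{proof}

\section{Edge cover polynomial}\label{sec:edge}
As in~\cite{BCR}, let $\mathcal E(G,S)$ be the generating polynomial, in the variable $z$, of the edge sets of a graph $G$ that cover every vertex outside $S$. We use the recursion of Lin, Liu and Lu~\cite{LLL} at a complex point.

\begin{proof}[Proof of Proposition~\ref{prop:cardioid}]
Let $f(x)=(1-x)/(1-x+z)$. For $z=2i$, the set $\{|f|<3/5\}$ is the open disk with center $1-9i/8$ and radius $15/8$. It contains the disk $|x|\le9/25$. It also contains the image under $f$ of the disk $|x|\le3/5$, which has center $(8-25i)/58$ and radius $15/58$. By compactness both inclusions persist for $z$ near $2i$. For such $z$, the set
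\[
\Omega=\{x:|x|\le3/5,\ |f(x)|\le3/5\}
\]
contains $0$, is closed under multiplication, and is mapped into itself by $f$.

Let $S$ contain all isolated vertices of $G$. We claim that $\mathcal E(G,S)\ne0$, and that $\mathcal E(G-e,S)/\mathcal E(G,S)\in\Omega$ for each edge $e$ meeting $S$. We use induction on the number of edges plus the number of vertices outside $S$.

If $S=V(G)$, then $\mathcal E(G,S)$ is a power of $1+z$. Otherwise take $v\notin S$. Then
\begin{equation}\label{eq:cover}
\mathcal E(G,S)=(1-x)\,\mathcal E(G,S+v),\qquad x=\frac{\mathcal E(G-E_v,S+v)}{\mathcal E(G,S+v)}.
\end{equation}
Deleting the edges at $v$ one at a time shows that $x$ is zero or a nonempty product of elements of $\Omega$. So $x\in\Omega$ and $\mathcal E(G,S)\neq0$.

Now let $e=uv$ with $u\in S$. If $v\in S$, the ratio in the claim is $f(0)$. If $v\notin S$ has degree one, it is $0$. Otherwise combine
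\[
\mathcal E(G,S)=\mathcal E(G-e,S)+z\,\mathcal E(G-e,S+v)
\]
with \eqref{eq:cover} for $G-e$. The ratio is then $f(x)$ with $x\in\Omega$. This proves the claim, and the case $S=\emptyset$ is the proposition.
\end{proof}

\section{Further remarks}
We close with two limitations of Theorem~\ref{th:main}. First, the theorem characterizes the two types but gives no procedure for deciding between them. Both the condition on zeros and the condition $\Lambda(h)<\infty$ refer to all gadgets.

\begin{question}
For $k=2$ and symmetric functions, can the type of a model be read off from Wagner's key polynomials and $\lambda$?
\end{question}

Second, (M2) excludes parity constraints and perfect matchings. For these the Glauber dynamics is not even irreducible, so a different algorithm is needed.

\begin{question}
Does every set $\mathcal F$ satisfying only \textup{(M1)} give a problem that either has an FPRAS or is \textup{\#BIS}-hard?
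\end{question}

\end{document}
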